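\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}
\newtheorem*{clm}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dcut}{\mathrm{d}_{\square}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\low}{\mathrm{low}}

\begin{document}

\title{On typical permutations avoiding a direct sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly random permutation avoiding a direct sum of two patterns is conjectured to converge to the antidiagonal permuton. We prove this for all patterns $\sigma\oplus1\oplus\tau$ and all patterns $(k\cdots21)\oplus\tau$ with $k\ge2$, where $\sigma$ and $\tau$ are arbitrary nonempty patterns. The convergence is almost sure and has Gaussian tails. It is governed by a large deviation principle that depends on the pattern through a single number. We deduce an approximate form of the conjecture for every pattern with a short summand far from both ends. The full conjecture, including the pattern $1324$, remains open.
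\end{abstract}

\section{Introduction}

This paper is about the global shape of a random permutation conditioned to avoid one pattern. We identify a permutation $\pi$ of $[n]$ with the set of points $(i,\pi(i))$. A \emph{copy} of a pattern $A$ is a set of points ordered like those of $A$, and $\pi$ \emph{avoids} $A$ if it has no such copy. Let $\Sn(A;n)$ be the set of $A$-avoiding permutations of order $n$. The \emph{Stanley--Wilf constant} $c_A=\lim_n|\Sn(A;n)|^{1/n}$ exists and is finite by work of Arratia~\cite{Arr} and of Marcus and Tardos~\cite{MT}. The \emph{direct sum} $\alpha\oplus\beta$ places $\beta$ above and to the right of $\alpha$, and the \emph{skew sum} $\alpha\ominus\beta$ places it below and to the right. Summands are nonempty unless stated otherwise. We write $\inc_k$ and $\dec_k$ for the two monotone patterns of order $k$.

Shapes of large permutations are described by \emph{permutons}~\cite{HKMRS}, the Borel probability measures on $[0,1]^2$ with uniform marginals. They are compared in the rectangular distance $\dcut$, which we recall in Section~\ref{ssec:limits}. Throughout, $\pi_n$ is a uniformly random element of $\Sn(A;n)$. Garbe, Hladk\'y, Kun and Pek\'arkov\'a~\cite[Section~5.3]{GHKP} asked whether $\pi_n$ converges almost surely, and to which permuton. For direct sums there is a conjectured answer, quoted in~\cite[Section~1]{HS}: if $A=\alpha\oplus\beta$, then the limit is the \emph{antidiagonal permuton} $\Delta$, the uniform measure on the segment from $(0,1)$ to $(1,0)$.

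The conjecture is known for patterns of order three (see~\cite{GHKP}) and for increasing patterns~\cite{MP,HRS}. The most general result we know of is due to Hohmeier and Slivken~\cite{HS}, who proved convergence in distribution for the patterns $\dec_i\oplus\inc_j\oplus\dec_k$. All these patterns are Wilf-equivalent to a monotone one, and the proofs use explicit descriptions of their avoiders. We treat patterns whose avoiders have no known description and whose Stanley--Wilf constant is unknown.

Call a pair of patterns $(\rho,\tau)$ \emph{admissible} if $\rho$ has order at least two and either ends with its largest entry or is decreasing. Nothing is required of $\tau$. For such a pair, set
\[
a=\sqrt{c_\rho}\;,\qquad b=\sqrt{c_{1\oplus\tau}}\;,\qquad p=\frac{a}{a+b}\;,\qquad q=\min\{p,1-p\}>0\;.
\]

\begin{thm}\label{thm:main}
Let $(\rho,\tau)$ be admissible and let $A=\rho\oplus\tau$. Then $\pi_n$ converges to $\Delta$ almost surely. More precisely, for every $\eps\in(0,1]$,
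\[
\limsup_{n\to\infty}\frac1n\log\PP\big(\dcut(\pi_n,\Delta)\ge\eps\big)\le-\frac{q\eps^2}{50}\;.
\]
The quadratic dependence on $\eps$ is optimal: for $\eps\le q/3$, the corresponding lower limit is at least $-18\eps^2/q$.
\end{thm}

Rotation by $180^\circ$ preserves $\Delta$. Hence the conjecture holds whenever the decomposition of $A$ into at least two indecomposable summands has a singleton in an interior position, or a decreasing pattern of order at least two at either end. This includes the nontrivial patterns of~\cite{HS}, the pattern $12435=12\oplus213$, and the patterns $12\oplus\tau$ and $21\oplus\tau$ for every $\tau$. It also includes all but an exponentially small proportion of the layered patterns of order $k$, that is, of the direct sums of decreasing patterns. For all these patterns, the expected density of a pattern $B$ in $\pi_n$ tends to $1$ if $B$ is decreasing and to $0$ otherwise. This answers for them a question of Cooper discussed in~\cite{GHKP}.

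Theorem~\ref{thm:main} falls short of the full conjecture. It does not cover $1324$, nor a direct sum of two generic patterns.

The theorem comes from a finer statement. Call a point of $\pi$ \emph{low} if some copy of $\tau$ lies entirely above it and to its right, and \emph{high} otherwise. Number the columns from the left and the rows \emph{from the top}. The \emph{words} of $\pi$ are $x,y\in\{0,1\}^n$, where $x_i=1$ if the point in column $i$ is low, and $y_j=1$ if the point in row $j$ is low. Write $x[i]=x_1+\dots+x_i$, and let $f_x$ be the piecewise linear function on $[0,1]$ with $f_x(i/n)=x[i]/n$. We call $(f_x,f_y)$ the \emph{profile} of $\pi$.

Profiles lie in the compact space $\mathcal P$ of pairs of nondecreasing $1$-Lipschitz functions on $[0,1]$ that vanish at $0$, with the supremum norm. Let $h(r)=r\log\frac rp+(1-r)\log\frac{1-r}{1-p}$, and define
\[
I(f,g)=\begin{cases}\int_0^1\big(h(f')+h(g')\big)&\text{if $f\ge g$ and $f(1)=g(1)$,}\\ \infty&\text{otherwise.}\end{cases}
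\]

\begin{thm}\label{thm:ldp}
Let $(\rho,\tau)$ be admissible and let $A=\rho\oplus\tau$. Then $c_A=(a+b)^2$, and the profile of $\pi_n$ satisfies a large deviation principle on $\mathcal P$ with speed $n$ and rate function $I$.
\end{thm}

Thus the pattern influences the large deviations of the profile only through $p$. Large deviation principles for the permuton itself were obtained for patterns of order three by Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida~\cite{BDFKM}.

The formula for $c_A$ is not new; it is due to B\'ona~\cite{B05,B07}. Our counting follows the two-colouring and staircase arguments of those papers and of~\cite{CJS,APV}. The use of the Backelin--West--Xin theorem to transfer a limit shape comes from~\cite{HS}. The new step is to see that the tightness of the counting bound already determines the shape. The low points must be spread evenly over the rows and over the columns, and an evenly spread set that is closed towards the south-west forces the whole permutation onto the antidiagonal. No information on the inner structure of the low points or of the high points is needed.

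\subsection{Two applications}

First, the singleton in $\sigma\oplus1\oplus\tau$ can be replaced by any pattern, at the price of an error that is small when $\sigma$ and $\tau$ are long.

\begin{thm}\label{thm:stable}
Let $A=\sigma\oplus\gamma\oplus\tau$ for arbitrary patterns $\sigma,\gamma,\tau$. Then almost surely
\[
\limsup_{n\to\infty}\dcut(\pi_n,\Delta)\le13\left(\frac{c_{1\oplus\gamma\oplus1}}{\min\{c_{\sigma\oplus1},c_{1\oplus\tau}\}}\right)^{1/4}.
\]
If $\sigma$ and $\tau$ have order at least $k$, the right-hand side is at most $C_\gamma k^{-1/2}$, where $C_\gamma$ depends only on $\gamma$.
\end{thm}

For example, every limit permuton for the pattern $1\oplus21\oplus\dots\oplus21\oplus1$ of order $k$ is within $O(k^{-1/2})$ of $\Delta$.

Second, we obtain the exact probability, on the exponential scale, of seeing even one point away from the antidiagonal. Regions where this is exponentially unlikely were studied by Atapour and Madras~\cite{AM} and by Madras and Y{\i}ld{\i}r{\i}m~\cite{MY}. Madras and Pehlivan~\cite{MP} found exact exponents for monotone patterns. Put
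\[
K(s,t)=\min_{0\le m\le\min\{s,t\}}\big(s\,h(m/s)+t\,h(m/t)\big)\;.
\]

\begin{thm}\label{thm:rare}
Let $A=12\oplus\tau$, so that $p=c_A^{-1/2}$, and let $0<s<t<1$. The probability that $\pi_n$ has a point in the first $\lfloor sn\rfloor$ columns and below the first $\lfloor tn\rfloor$ rows is
\[
\exp\Big(-n\big(K(s,t)+K(1-s,1-t)+o(1)\big)\Big)\;,
\]
and $K(s,t)>0$.
\end{thm}

So for every pattern that starts with $12$, the whole open triangle below the antidiagonal is rare, and the exponent is a function of the Stanley--Wilf constant alone.

\section{Notation and preliminaries}

We write $u\prec v$ if $u$ is strictly below and strictly to the left of $v$.

\subsection{Limits of permutations}\label{ssec:limits}

The permuton $\Psi_\pi$ of a permutation $\pi$ of order $n$ spreads mass $1/n$ uniformly over each square $[\frac{i-1}n,\frac in]\times[\frac{\pi(i)-1}n,\frac{\pi(i)}n]$. The distance $\dcut(\pi,\Delta)$ is the supremum of $|\Psi_\pi(R)-\Delta(R)|$ over all axis-parallel rectangles $R$. Pattern densities are continuous in this distance~\cite{HKMRS}.

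For $0\le i,j\le n$, let $\SW(i,j)$ be the set of points of $\pi$ in the first $i$ columns but not in the first $j$ rows. Let $\NE(i,j)$ be the set of points in the first $j$ rows but not in the first $i$ columns. Then
\begin{equation}\label{eq:flux}
|\SW(i,j)|-|\NE(i,j)|=i-j\;,
\end{equation}
and $u\prec v$ for all $u\in\SW(i,j)$ and $v\in\NE(i,j)$. Set $w(\pi)=\frac1n\max_i|\SW(i,i)|$.

\begin{lem}\label{lem:width}
Every permutation $\pi$ of order $n$ satisfies $w(\pi)\le\dcut(\pi,\Delta)\le2w(\pi)+2/n$.
\end{lem}

\begin{proof}
The rectangle $[0,\frac in]\times[0,1-\frac in]$ has $\Psi_\pi$-measure $|\SW(i,i)|/n$ and $\Delta$-measure $0$. This gives the first inequality.

Let $F(s,t)=(\Psi_\pi-\Delta)([0,s]\times[0,t])$. If $s+t\le1$, then $F(s,t)=\Psi_\pi([0,s]\times[0,t])$. If $s+t\ge1$, the uniform marginals give $F(s,t)=\Psi_\pi([s,1]\times[t,1])$. In both cases $0\le F(s,t)\le F(s,1-s)$. For $s\in[\frac{i-1}n,\frac in]$ we have $F(s,1-s)\le|\SW(i,i-1)|/n\le w(\pi)+1/n$. Finally, $(\Psi_\pi-\Delta)(R)$ is a sum of two values of $F$ minus two values of $F$.
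\end{proof}

\subsection{Skew sums and Ferrers boards}

If $B$ is a direct sum, then a skew sum of $B$-avoiding permutations avoids $B$. In particular, decreasing permutations avoid $B$. The sequence $|\Sn(B;n)|$ is then supermultiplicative, so
\begin{equation}\label{eq:fekete}
1\le|\Sn(B;n)|\le c_B^n\qquad\text{for all }n\ge0\;.
\end{equation}
For arbitrary patterns, $c_B\le c_{B'}$ whenever $B'$ contains $B$.

A \emph{Ferrers board} is a finite set of cells that is closed under moving left and moving down. A \emph{transversal} is a set of its cells with exactly one in each row and column. A transversal \emph{contains} a pattern if it has a copy whose bounding rectangle lies in the board.

\begin{thm}[Backelin, West and Xin~\cite{BWX}]\label{thm:bwx}
For every $k$, each Ferrers board has equally many transversals avoiding $\inc_k$ and avoiding $\dec_k$.
\end{thm}

\subsection{Random words}

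Let $\mu$ be the law of a word of length $n$ whose letters are independent and equal to $1$ with probability $p$. If $x$ has $m$ ones, then
\begin{equation}\label{eq:mu}
(a+b)^n\mu(x)=a^mb^{n-m}\;.
\end{equation}
The variance of $x[i]$ is at most $qn$. So Bernstein's inequality and a union bound give, for $0<\delta\le q$,
\begin{equation}\label{eq:bernstein}
\mu\Big(\max_i\big|x[i]-pi\big|>\delta n\Big)\le2n\exp\left(-\frac{3\delta^2n}{8q}\right).
\end{equation}
We also use Mogulskii's theorem~\cite[Theorem~5.1.2]{DZ} in the following form. Under $\mu^{\otimes2}$, the pair $(f_x,f_y)$ satisfies a large deviation principle on $\mathcal P$ with speed $n$ and lower semicontinuous rate function $\int_0^1(h(f')+h(g'))$.

Two words $x,y$ of length $n$ form a \emph{ballot pair} if $x[i]\ge y[i]$ for all $i$ and $x[n]=y[n]$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:ldp}}

Fix an admissible pair $(\rho,\tau)$ and let $A=\rho\oplus\tau$. Write $N_A(x,y)$ for the number of $A$-avoiding permutations with words $(x,y)$. We first show that the words control the shape. We then bound $N_A(x,y)$ from both sides.

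\subsection{From words to shapes}

The following property is immediate from the definition of low points:
\begin{equation}\label{eq:down}
\text{if $u\prec v$ and $v$ is low, then $u$ is low.}
\end{equation}
Write $\low(S)$ for the number of low points in a set $S$. As in~\eqref{eq:flux},
\begin{equation}\label{eq:lowflux}
\low(\SW(i,j))-\low(\NE(i,j))=x[i]-y[j]\;.
\end{equation}

\begin{lem}\label{lem:shape}
Let $\pi$ be any permutation of order $n$, with words $(x,y)$.
\begin{enumerate}
\item[(i)] For all $i$ we have $0\le x[i]-y[i]\le n\,w(\pi)$, and $(x,y)$ is a ballot pair.
\item[(ii)] If $|x[i]-pi|\le\delta n$ and $|y[i]-pi|\le\delta n$ for all $i$, then $w(\pi)\le2\delta/q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sets $\SW(i,i)$ and $\NE(i,i)$ have the same size. By~\eqref{eq:down}, either the second has no low point or the first has only low points. In both cases~\eqref{eq:lowflux} gives $0\le x[i]-y[i]\le|\SW(i,i)|$. Also, $x[n]$ and $y[n]$ both count all low points.

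(ii) Fix $i$, and let $j\in\{0,\dots,n\}$ be largest such that $\NE(i,j)$ has no low point. Then all points of $\SW(i,j)$ are low. Indeed, if $j=n$, this set is empty. If $j<n$, the point $v$ in row $j+1$ is low and lies to the right of column $i$, so every $u\in\SW(i,j)$ satisfies $u\prec v$.

By~\eqref{eq:lowflux} we get $|\SW(i,j)|=x[i]-y[j]$. Together with~\eqref{eq:flux}, this yields
\[
(1-p)\,|\SW(i,j)|+p\,|\NE(i,j)|=(x[i]-pi)-(y[j]-pj)\le2\delta n\;.
\]
Hence both sets have at most $2\delta n/q$ points. If $j\le i$, then $\SW(i,i)\subseteq\SW(i,j)$. If $j>i$, then $\NE(i,i)\subseteq\NE(i,j)$. Either way, $|\SW(i,i)|=|\NE(i,i)|\le2\delta n/q$.
\end{proof}

The next lemma deals with decreasing $\rho$. Its proof is the standard reduction to Ferrers boards~\cite{BW,BWX}, with the high points recorded.

\begin{lem}\label{lem:transfer}
For all $k$ and all words $x,y$ we have $N_{\dec_k\oplus\tau}(x,y)=N_{\inc_k\oplus\tau}(x,y)$.
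\end{lem}

\begin{proof}
Say that a set of points \emph{covers} a cell $u\in[n]^2$ if it contains a copy of $\tau$ all of whose points $v$ satisfy $u\prec v$. If a permutation covers $u$, then so does its set of high points. To see this, choose a covering copy whose smallest coordinate sum is as large as possible. A low point of that copy would itself be covered by a copy, which would be a better choice.

Let $\mathcal H$ be the set of high points of some permutation of order $n$. Delete the rows and columns occupied by $\mathcal H$. The remaining cells covered by $\mathcal H$ form a Ferrers board $\mathcal F$, and the low points form a transversal of it that meets every remaining row and column.

The permutations whose set of high points is $\mathcal H$ are exactly the sets $\mathcal H\cup R$ with $R$ a transversal of $\mathcal F$. One inclusion follows from the first paragraph. For the other, the points of $R$ are low in $\mathcal H\cup R$, so all high points lie in $\mathcal H$. A low point in $\mathcal H$ would therefore be covered by $\mathcal H$, although it was high in the original permutation.

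For any pattern $\rho'$, the permutation $\mathcal H\cup R$ contains $\rho'\oplus\tau$ if and only if it has a copy of $\rho'$ whose bounding rectangle has a covered top right cell. All points of such a copy are low. So this happens if and only if the transversal $R$ contains $\rho'$. Now apply Theorem~\ref{thm:bwx} and sum over the sets $\mathcal H$ that give the words $(x,y)$.
\end{proof}

Since $c_{\dec_k}=c_{\inc_k}$, the numbers $a,b,p,q$ are also the same for the two patterns. It therefore suffices to prove the two counting lemmas below when $\rho$ ends with its largest entry. In that case $\rho$ and $1\oplus\tau$ are both direct sums.

\subsection{Proof of the upper bound}

\begin{lem}\label{lem:upper}
For all words $x,y$ of length $n$ we have $N_A(x,y)\le(a+b)^{2n}\mu(x)\mu(y)$.
\end{lem}

\begin{proof}
Let $\pi$ avoid $A$ and have words $(x,y)$, each with $m$ ones. The high points avoid $1\oplus\tau$ by definition. The low points avoid $\rho$. Indeed, the last point of a copy of $\rho$ is also its highest, so a copy of $\tau$ above it and to its right would complete a copy of $A$.

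The words, the pattern formed by the low points and the pattern formed by the high points together determine $\pi$. By~\eqref{eq:fekete} there are at most $a^{2m}b^{2(n-m)}$ choices for the two patterns. Now use~\eqref{eq:mu}.
\end{proof}

\subsection{Optimality}

Lemma~\ref{lem:upper} is almost tight for every ballot pair, once the words are padded by boundedly many letters. Below, $1^T$ and $0^T$ denote constant words of length $T$.

\begin{lem}\label{lem:lower}
For every $\eta>0$ there is $T$ such that every ballot pair $(x,y)$, of any length $n$, satisfies
\[
N_A(1^Tx\,0^T,\;0^Ty\,1^T)\ge e^{-\eta n}(a+b)^{2n}\mu(x)\mu(y)\;.
\]
\end{lem}

\begin{proof}
Choose $M$ so large that, with $M'=M+|\tau|$,
\[
|\Sn(\rho;M)|\ge(a^2e^{-\eta})^M\qquad\text{and}\qquad|\Sn(1\oplus\tau;M)|\ge(b^2e^{-\eta})^{M'}\;.
\]
Set $T=2M'$, $\tilde x=1^Tx\,0^T$ and $\tilde y=0^Ty\,1^T$. Let $m$ be the number of ones in $x$.

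Let $\alpha$ be a permutation of order $m+T$ obtained as the skew sum of $\lfloor(m+T)/M\rfloor$ blocks from $\Sn(\rho;M)$, followed by a possibly empty decreasing remainder. Let $\beta$ be a permutation of order $n-m+T$ obtained as the skew sum of $\lfloor(n-m+T)/M'\rfloor$ blocks of the form $\tau\ominus\beta'$ with $\beta'\in\Sn(1\oplus\tau;M)$, again followed by a decreasing remainder. Then $\alpha$ avoids $\rho$ and $\beta$ avoids $1\oplus\tau$. There are at least $m/M$ blocks in $\alpha$ and at least $(n-m)/M'$ blocks in $\beta$. So the number of pairs $(\alpha,\beta)$ is at least $e^{-\eta n}a^{2m}b^{2(n-m)}$.

Build a permutation $\pi$ by placing $\alpha$ in the columns and rows where $\tilde x$ and $\tilde y$ have ones, and $\beta$ in the others. Distinct pairs $(\alpha,\beta)$ give distinct permutations.

\begin{clm}
For each point $v$ of $\alpha$, some block of $\beta$ lies entirely above and to the right of $v$, and no point $u$ of $\beta$ satisfies $u\prec v$.
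\end{clm}

Let $v$ lie in the $k$th column and the $k'$th row of $\alpha$. Rows are counted from the top, so $|k-k'|<M$. Let $z$ be the number of zeros before the $k$th one of $\tilde x$, and let $z'$ be the number of zeros before the $k'$th one of $\tilde y$. We show that
\begin{equation}\label{eq:gap}
z'\ge z+T\;.
\end{equation}
If $k\le T$, then $z=0$ and $z'\ge T$. Otherwise, $z$ is the number of zeros before the $(k-T)$th one of $x$. By the ballot property, at least $z$ zeros precede the $(k-T)$th one of $y$. As $k'\ge k-T$, inequality~\eqref{eq:gap} follows.

A point in column $\ell$ and row $\ell'$ of $\beta$ is to the right of $v$ exactly when $\ell>z$, and above $v$ exactly when $\ell'\le z'$. The interval $(z,z+T]$ has length $2M'$ and ends no later than $z'\le n-m+T$. So it contains all column and row indices of some block of $\beta$, and this block is above and to the right of $v$. A point $u\prec v$ of $\beta$ would have $\ell'-\ell>T$, whereas always $|\ell-\ell'|<M'$. This proves the claim.

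Each block of $\beta$ contains $\tau$, so the points of $\alpha$ are low. Everything above and to the right of a point of $\beta$ belongs to $\beta$, which avoids $1\oplus\tau$. So the points of $\beta$ are high, and $\pi$ has words $(\tilde x,\tilde y)$. In a copy of $A$, the points forming $\rho$ would be low, but $\alpha$ avoids $\rho$. Hence $\pi$ avoids $A$, and~\eqref{eq:mu} completes the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
For $U\subseteq\mathcal P$, let $Z_n(U)$ be $(a+b)^{-2n}$ times the number of permutations in $\Sn(A;n)$ with profile in $U$.

By Lemma~\ref{lem:shape}(i), all profiles lie in the closed set $\{f\ge g,\ f(1)=g(1)\}$. So Lemma~\ref{lem:upper} and Mogulskii's theorem give
\begin{equation}\label{eq:closed}
\limsup_n\tfrac1n\log Z_n(U)\le-\inf_UI\qquad\text{for closed }U\;.
\end{equation}

Now let $U$ be open and let $(f,g)\in U$ have $I(f,g)<\infty$. Fix $\eta>0$, and take $T$ from Lemma~\ref{lem:lower}. Fix $\delta\in(0,1/10)$ such that the ball of radius $20\delta$ around $(f,g)$ lies in $U$. Put $D=\lceil2\delta n\rceil$ and $n'=n-2T-3D$. Let $E$ be the set of pairs $(x,y)$ of words of length $n'$ with $\|f_x-f\|<\delta$ and $\|f_y-g\|<\delta$. By Mogulskii's theorem,
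\[
\mu^{\otimes2}(E)\ge\exp\big(-n(I(f,g)+o(1))\big)\;.
\]
For $(x,y)\in E$ we have $x[i]\ge y[i]-D$ for all $i$, and the number $r=D+x[n']-y[n']$ lies in $[0,2D]$. Therefore
\[
\big(1^D\,x\,0^{2D},\;0^D\,y\,1^r\,0^{2D-r}\big)
\]
is a ballot pair of length $n-2T$. It determines $(x,y)$, and its $\mu^{\otimes2}$-measure is at least $q^{6D}\mu(x)\mu(y)$.

Apply Lemma~\ref{lem:lower} to this pair. In total, $2T+3D$ letters have been added at the ends of each word. This moves each function by at most $3(2T+3D)/n=18\delta+o(1)$, so for large $n$ the resulting profile is in $U$. Hence
\[
Z_n(U)\ge e^{-\eta n}(a+b)^{-4T}q^{6D}\mu^{\otimes2}(E)\;.
\]
Letting $n\to\infty$ and then $\eta,\delta\to0$, we obtain
\begin{equation}\label{eq:open}
\liminf_n\tfrac1n\log Z_n(U)\ge-\inf_UI\qquad\text{for open }U\;.
\end{equation}

The function $I$ vanishes at $f(u)=g(u)=pu$. So~\eqref{eq:closed} and~\eqref{eq:open} with $U=\mathcal P$ give $Z_n(\mathcal P)=e^{o(n)}$, that is, $c_A=(a+b)^2$. Dividing by $Z_n(\mathcal P)$ turns the two bounds into the large deviation principle.
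\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=0.24\,q\eps$. Suppose that both words of $\pi_n$ satisfy the hypothesis of Lemma~\ref{lem:shape}(ii). Then Lemma~\ref{lem:width} gives $\dcut(\pi_n,\Delta)\le0.96\,\eps+2/n$, which is less than $\eps$ for large $n$. By Lemma~\ref{lem:upper} and~\eqref{eq:bernstein},
\[
\PP\big(\dcut(\pi_n,\Delta)\ge\eps\big)\le\frac{(a+b)^{2n}}{|\Sn(A;n)|}\cdot4n\exp\left(-\frac{3\delta^2n}{8q}\right).
\]
The first factor is $e^{o(n)}$ by Theorem~\ref{thm:ldp}, and $3\delta^2/(8q)\ge q\eps^2/50$. This proves the upper bound. Almost sure convergence follows from the Borel--Cantelli lemma.

For the lower bound, let $\eps\le q/3$, and take $f(u)=pu+3\eps\min\{u,1-u\}$ and $g(u)=pu$. Since $h(r)\le(r-p)^2/(p(1-p))$, we have $I(f,g)\le18\eps^2/q$. This pair lies in the open set $\{\max(f-g)>\eps\}$. By Lemmas~\ref{lem:shape}(i) and~\ref{lem:width}, a permutation with profile in that set is at distance more than $\eps$ from $\Delta$. Theorem~\ref{thm:ldp} finishes the proof.
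\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}

We compare $A=\sigma\oplus\gamma\oplus\tau$ with $A'=\sigma\oplus\gamma\oplus1\oplus\tau$, to which Theorem~\ref{thm:main} applies. Write $s(B)=\sqrt{c_B}$, and set
\[
\kappa=s(1\oplus\gamma\oplus1)\;,\qquad\nu=\min\{s(\sigma\oplus1),s(1\oplus\tau)\}\;.
\]
The claimed bound is $13\sqrt{\kappa/\nu}$. As $\dcut\le1$, we may assume that it is less than $1$. In particular, $\kappa\le\nu$.

By Theorem~\ref{thm:ldp}, $s(\alpha\oplus1\oplus\beta)=s(\alpha\oplus1)+s(1\oplus\beta)$ for all patterns $\alpha,\beta$. Using this three times, together with the monotonicity of $s$, we get
\begin{align*}
s(A')&=s(\sigma\oplus\gamma\oplus1)+s(1\oplus\tau)\\
&\le s(\sigma\oplus1\oplus\gamma\oplus1)+s(1\oplus\tau)\\
&=\kappa+s(\sigma\oplus1\oplus\tau)\le\kappa+s(A)\;.
\end{align*}
Hence $\log(c_{A'}/c_A)\le2\kappa/s(A)$. Moreover, $s(A)\ge s(\sigma\oplus1\oplus\tau)\ge2\nu$, so $s(A')\le\frac32s(A)$. The parameter $q$ of the admissible pair $(\sigma\oplus\gamma\oplus1,\tau)$ therefore satisfies
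\[
q\ge\frac{\nu}{s(A')}\ge\frac{2\nu}{3s(A)}\;.
\]
Since $\Sn(A;n)\subseteq\Sn(A';n)$, Theorem~\ref{thm:main} for $A'$ gives
\[
\limsup_n\frac1n\log\PP\big(\dcut(\pi_n,\Delta)\ge\eps\big)\le\frac{2\kappa}{s(A)}-\frac{\nu\eps^2}{75\,s(A)}\;.
\]
For $\eps=13\sqrt{\kappa/\nu}$ the right-hand side is negative. The Borel--Cantelli lemma proves the first assertion.

The second assertion follows from Valtr's bound $c_B=\Omega(k^2)$ for patterns $B$ of order $k$ (see~\cite{KK}). We recall the argument for direct sums $B$. Let $m=\lfloor k^2/(2e^2)\rfloor$. A uniformly random permutation of order $m$ contains $B$ with probability at most $\binom mk/k!\le1/2$. So~\eqref{eq:fekete} gives $c_B\ge(m!/2)^{1/m}$. \qed

\section{Proof of Theorem~\ref{thm:rare}}

Here $\rho=12$, so $a=1$ and $p=1/(1+b)=c_A^{-1/2}$. Let $i=\lfloor sn\rfloor$ and $j=\lfloor tn\rfloor$. The event in question is $\SW(i,j)\ne\emptyset$.

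If it holds, then $\NE(i,j)$ has no low point. Otherwise~\eqref{eq:down} would give two low points forming $12$, and hence a copy of $A$. So $x[i]\ge y[j]$ by~\eqref{eq:lowflux}. Conversely, $x[i]>y[j]$ implies the event, again by~\eqref{eq:lowflux}. For any fixed $\delta>0$ and large $n$, the event is thus implied by $f_x(s)>f_y(t)+\delta$, and it implies $f_x(s)\ge f_y(t)-\delta$. We apply Theorem~\ref{thm:ldp} and let $\delta\to0$, using that $I$ is lower semicontinuous on the compact space $\mathcal P$. It remains to show that
\begin{equation}\label{eq:variational}
\inf_{f(s)\ge g(t)}I(f,g)=\inf_{f(s)>g(t)}I(f,g)=K(s,t)+K(1-s,1-t)\;.
\end{equation}

The pair $f_0(u)=\min\{u,s\}$, $g_0(u)=\max\{0,u-1+s\}$ has finite rate and satisfies $f_0(s)>g_0(t)$. As $I$ is convex, mixing with this pair shows that the two infima agree.

The zero of $I$ satisfies $f(s)<g(t)$. By convexity again, we may restrict the first infimum to pairs with $f(s)=g(t)$. Call this value $m$, and let $m'=f(1)-m=g(1)-m$. Jensen's inequality gives
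\[
I(f,g)\ge s\,h\Big(\frac ms\Big)+t\,h\Big(\frac mt\Big)+(1-s)\,h\Big(\frac{m'}{1-s}\Big)+(1-t)\,h\Big(\frac{m'}{1-t}\Big)\;.
\]
The minimum of the right-hand side over $m$ and $m'$ is $K(s,t)+K(1-s,1-t)$.

To attain it, take the optimal $m$ and $m'$. Let $f$ be linear on $[0,s]$ and on $[s,1]$, and let $g$ be linear on $[0,t]$ and on $[t,1]$. Then $f\ge g$. On $[0,s]$ this holds because $m/s\ge m/t$, on $[s,t]$ because $f\ge m\ge g$, and on $[t,1]$ because $m'/(1-s)\le m'/(1-t)$. This proves~\eqref{eq:variational}.

Finally, $K(s,t)>0$ because $m/s$ and $m/t$ cannot both equal $p$. \qed

\section{Discussion and further questions}

\subsection{Other summands}

Lemma~\ref{lem:transfer} uses only the equality of counts on Ferrers boards. So Theorems~\ref{thm:main} and~\ref{thm:ldp} hold for every $\rho$ that is shape-Wilf-equivalent to a pattern of order at least two ending with its largest entry.

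\subsection{The pattern 1324}

Among layered patterns with at least two layers, the cases left open are $1\oplus\dec_{k_1}\oplus\dots\oplus\dec_{k_r}\oplus1$ with $r\ge1$ and all $k_i\ge2$. The first of them is $1324=1\oplus213$. Our method needs an optimal construction in which two parts interleave freely, and here the natural one is not optimal. Interleaving a decreasing sequence with $213$-avoiding blocks gives growth rate $9$, whereas $c_{1324}>10.27$ by~\cite{BBEP}. More generally, B\'ona~\cite{B26} showed that $c_{1\oplus\tau}>(1+\sqrt{c_\tau})^2$ whenever $\tau$ is not a skew sum and does not start with $1$.

\begin{qu}
Can the error term in Theorem~\ref{thm:stable} be removed when $\gamma=21$ and both $\sigma$ and $\tau$ are long?
\end{qu}

\subsection{A possible limit of a different shape}

The assumption that $\rho$ has at least two entries may be more than a limitation of the proof. Consider $A=1\oplus(\inc_k\ominus1)$. A non-rigorous entropy count suggests that, for large $k$, it pays to split the points between a descending arm on the left and an ascending arm on the right that share their rows. We have no proof of this.

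\begin{qu}
For large $k$, do the uniformly random permutations avoiding $1\oplus(\inc_k\ominus1)$ fail to converge to the antidiagonal?
\end{qu}

\end{document}
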